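\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tY}{\widetilde{Y}}

\title{Embeddings between Stein's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homomorphisms between Stein's groups $V(\Gamma,\Lambda,\ell)$, with no assumption on finite generation or rank. There are two exceptional families: the Higman-Thompson groups and the groups with $\Gamma\cong\Z^2$. For any other Stein's group, every nontrivial homomorphism from its derived subgroup to a Stein's group comes from a finite covering of the standard action. This gives a simple criterion for embeddability. For $\Gamma\cong\Z^2$ the criterion fails. Such a group embeds into a Stein's group with algebraic or cyclic slope group exactly when that slope group satisfies a bi-Perron condition. As a consequence, all Stein's groups are classified up to mutual embeddability and up to isomorphism.
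\end{abstract}

\section{Introduction}

Let $\Lambda$ be a nontrivial countable group of positive reals, let $\Gamma\subset\R$ be a countable $\Z\Lambda$-module, and let $0<\ell\in\Gamma$. Stein's group $V(\Gamma,\Lambda,\ell)$ \cite{St} consists of the right continuous bijections of $[0,\ell)$ made of finitely many affine pieces, with slopes in $\Lambda$ and breakpoints in $\Gamma$. The family contains the Higman-Thompson groups $V_{n,r}$, which were classified by Higman and Pardo \cite{Hi,Pa}. Tanner \cite{Ta} realized Stein's groups as topological full groups. Using this, Matui \cite{Ma24} classified them up to isomorphism when $\Lambda$ is finitely generated and $\Gamma$ has rank at least $2$. He left the rank one case open, and asked when one of the underlying groupoids embeds into another.

Embeddings have been understood in special cases. Matte Bon \cite{MB} described the homomorphisms between Higman-Thompson groups. He also solved the embedding problem for interval exchange groups with finitely generated $\Gamma$; this is the case $\Lambda=\{1\}$, which we exclude. Hyde, Skipper and Zaremsky \cite{HSZ} showed that the order preserving Stein group $F_{2,3}$ does not embed into $V_{2,1}$. For groups of piecewise linear homeomorphisms, see \cite{BS,Li} on isomorphisms and \cite{HM} on non-embedding.

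In this paper we pass from isomorphisms to arbitrary homomorphisms, and drop both of Matui's assumptions. Write $V_i=V(\Gamma_i,\Lambda_i,\ell_i)$. Call $V_1$ \emph{quadratic} if $\Gamma_1\cong\Z^2$, and \emph{exceptional} if it is quadratic or is a Higman-Thompson group. For non-exceptional $V_1$, we determine all homomorphisms from its derived subgroup to $V_2$ (Theorem \ref{rigidity}). It follows that $V_1$ embeds into $V_2$ if and only if
\begin{equation}\label{crit}
[\Lambda_1:\Lambda_1\cap\Lambda_2]<\infty\quad\text{and}\quad s\Gamma_1\subset\Gamma_2\ \text{ for some }s>0.
\end{equation}
This criterion fails for every exceptional group. Higman-Thompson groups embed into all Stein's groups. The quadratic groups are rigid under isomorphisms by Matui's theorem, yet they all embed into one another. More precisely, suppose that $\Lambda_2$ is cyclic or consists of algebraic numbers. Then a quadratic group embeds into $V_2$ if and only if $\Lambda_2$ is \emph{bi-Perron} (Definition \ref{biPerron} and Theorem \ref{embedding}). For $\Lambda_2=\langle\mu\rangle$ with $\mu>1$, this says that $\mu$ is an algebraic unit whose conjugates lie in the annulus $\mu^{-1}\leq|z|\leq\mu$. This condition is familiar from pseudo-Anosov stretch factors \cite{Fr}.

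These results classify all Stein's groups up to mutual embeddability (Theorem \ref{mutual}). They also show that Matui's isomorphism criterion holds for every group outside the Higman-Thompson family (Theorem \ref{isomorphism}). One part of the embedding problem remains open: for a quadratic source and a non-cyclic $\Lambda_2$ containing transcendental numbers, we have a necessary condition and a sufficient one, but no characterization (Problem \ref{open}).

The proofs use several earlier ideas. That homomorphisms of full groups come from equivariant maps is a phenomenon discovered by Matte Bon \cite{MB}; we give a direct proof in our setting. Removing discontinuities by regluing intervals goes back to \cite{DFG,Co}. The embeddings of quadratic groups use Thurston's construction \cite{Th} for periodic graphs with a positive eigenfunction, as in Hooper's work \cite{Ho}. They were suggested by Minakawa's theorem on suspension Anosov flows \cite{DS} and by a self-similar circle map of Belk, Hyde and Moore \cite{BHM}.

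Section 2 fixes notation and collects the elementary embeddings. Section 3 shows that certain almost equivariant maps are close to equivariant ones. Section 4 realizes homomorphisms spatially, and Section 5 combines the two to prove rigidity. Sections 6 and 7 treat quadratic groups, giving the obstruction and the construction respectively. The classification theorems are in Section 8.

\section{Preliminaries}

\subsection{Stein's groups as full groups}

Let $\Gamma,\Lambda,\ell$ be as above; note that $\Gamma$ is dense in $\R$. Let $G=\Gamma\rtimes\Lambda$ be the group generated by the maps $\tau_\gamma(x)=x+\gamma$ and $\delta_\lambda(x)=\lambda x$. It acts on the ordered space $\R_\Gamma$, obtained from $\R$ by replacing each $t\in\Gamma$ with two points $t_-<t_+$. Let $q:\R_\Gamma\to\R$ be the natural map. An \emph{interval} of $\R_\Gamma$ is a set $[a_+,b_-]$ with $a<b$ in $\Gamma$. The compact open sets are the finite unions of intervals.

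A homeomorphism $h$ between open subsets of $\R_\Gamma$ is \emph{piecewise $G$} if it agrees near each point $x$ with some $h_x\in G$. We call $h_x$ the \emph{germ} of $h$ at $x$. For a nonempty compact open set $U$, let $V(U)$ be the group of piecewise $G$ homeomorphisms of $U$, and let $D(U)$ be its derived subgroup. Then $V(\Gamma,\Lambda,\ell)=V(X)$ with $X=[0_+,\ell_-]$. Since $G$ can shrink $U$ into any interval, all the groups $V(U)$ embed into one another. When two Stein's groups $V_1,V_2$ are given, we use subscripts for all associated objects. We may rescale $\Gamma_1$ so that $\ell_1=1$.

For $h\in V(U)$, the set $\supp h=\{x\mid h_x\neq1\}$ is clopen and contains only finitely many fixed points of $h$. The support of a subgroup is the union of the supports of its elements. Germs at a fixed point form an abelian group. Hence the support of a perfect subgroup is the complement of its set of fixed points.

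Given $g,g'\in G$ and disjoint compact open sets $A,gA,g'A\subset U$, the corresponding \emph{$3$-cycle} permutes these sets cyclically by $g$, $g'g^{-1}$, $g'^{-1}$. A $3$-cycle with support $T$ lies in $D(T)$.

\begin{lemma}\label{full}
The group $D(U)$ is simple and is generated by $3$-cycles. If $g\in G$ and $x,gx\in U$, then $g=f_x$ for some $f\in D(T)$, where $T\subset U$ has arbitrarily small length. In particular $D(U)$ has elements of infinite order.
\end{lemma}

\begin{proof}
The groupoid of germs of $V(U)$ is minimal and purely infinite, so $D(U)$ is simple by \cite[Theorem 4.16]{Ma15}. The $3$-cycles generate a nontrivial normal subgroup. To realize $g$, go from $x$ to $gx$ through a third point of the orbit, using two small $3$-cycles. An element fixing a point with a nontrivial germ has infinite order.
\end{proof}

\begin{definition}
The group $V(\Gamma,\Lambda,\ell)$ is of \emph{Higman-Thompson type} if $\Lambda=\langle n\rangle$ and $\Gamma=s\Z[1/n]$ for an integer $n\geq2$ and some $s>0$. It is \emph{quadratic} if $\Gamma\cong\Z^2$. In these two cases it is \emph{exceptional}.
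\end{definition}

A group of Higman-Thompson type is a rescaling of some $V_{n,r}$. In the quadratic case $\Lambda$ acts faithfully on $\Z^2$. So $\Lambda$ is an infinite cyclic group of units of a real quadratic field, and $\Gamma$ is a real multiple of a lattice in that field.

\subsection{Elementary embeddings}

The first lemma is well known.

\begin{lemma}\label{HT}
Every $V_{n,r}$ embeds into every $V(U)$.
\end{lemma}

\begin{proof}
Choose $\lambda\in\Lambda$ with $\lambda\geq2$ and $0<\gamma\in\Gamma$, and put $a=(\lambda-1)\gamma$. Stretching a segment of length $\gamma$ by $\lambda$ turns an interval of length $ma$ into one of length $(m+1)a$, for each $m\geq1$. So $I=[0_+,a_-]$ has $n$ piecewise $G$ self-embeddings whose images partition $I$. Using them as letters, $V_{n,r}$ acts on $r$ copies of $I$ by prefix replacement. The action is faithful, since a nontrivial element moves some cylinder off itself.
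\end{proof}

For a nonempty finite $G_1$-set $F$, the group $V_1$ acts faithfully on $[0,\ell_1)\times F$ by
\[
\rho_F(f)(x,a)=(f(x),f_x\,a),
\]
where $f_x\in G_1$ is the right germ of $f$ at $x$.

\begin{lemma}\label{cover}
If \eqref{crit} holds, then $V_1$ embeds into $V_2$.
\end{lemma}

\begin{proof}
We may assume $s=1$. Take $F=\Lambda_1/(\Lambda_1\cap\Lambda_2)$ with representatives $\mu_a$. Rescale $[0,\ell_1)\times\{a\}$ by $\mu_a^{-1}$ and place these intervals side by side. Then $\rho_F(f)$ has breakpoints and translation parts in $\Gamma_1$, and slopes of the form $\mu_{\lambda a}^{-1}\lambda\mu_a\in\Lambda_2$.
\end{proof}

\subsection{Gluings}

Let $Y\subset\R_\Gamma$ be clopen, and let $Y_\pm$ be the set of its points of the form $t_\pm$. A \emph{joint} is an element of $\Omega(Y)=Y_-\times Y_+\times\Lambda$. The joints $(t_-,t_+,1)$ are \emph{standard}. A piecewise $G$ homeomorphism $h$ of $Y$ acts on joints by
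\[
h(y,z,\sigma)=\bigl(hy,\ hz,\ \sigma h'(y)/h'(z)\bigr),
\]
where $h'$ is the slope. A \emph{gluing} of $Y$ is a map $J(y)=(y,j(y),\sigma(y))$ from $Y_-$ to $\Omega(Y)$ such that $j:Y_-\to Y_+$ is bijective and $J(y)$ is standard for all but finitely many $y$ in each compact set.

Let $M(J)$ be the quotient of $Y$ in which each $y\in Y_-$ is identified with $j(y)$. It is obtained from a family of closed real intervals by attaching each right endpoint to a left endpoint. Hence it is a $1$-manifold without boundary. Near a joint $(y,z,\sigma)$ we use the chart given by $q$ on the left of $y$ and by $q(y)+\sigma\cdot(q-q(z))$ on the right of $z$. Elsewhere we use $q$. The transition maps are locally in $G$. A piecewise $G$ homeomorphism $h$ is locally affine in these charts, except at the joints with $J(hy)\neq hJ(y)$.

If a component $C$ of $M(J)$ is a line, the charts continue to a \emph{developing map} $d:C\to\R$. It is an open embedding, it sends joints into $\Gamma$, and it turns orientation preserving affine automorphisms of $C$ coming from such $h$ into elements of $G$. Passing to the universal cover, we also see that the affine automorphism group of a circle component is solvable.

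\section{Almost equivariant sections}

Let a group $L$ act on sets $\Omega$ and $Z$, let $\Omega\to Z$ be equivariant, and let $J:Z\to\Omega$ be a section. The \emph{error set} of $g\in L$ is
\[
E(g)=\{z\in Z\mid J(gz)\neq gJ(z)\}.
\]

\begin{lemma}\label{limits}
Suppose that all error sets are finite, and that $h\in L$ is central and has only infinite orbits in $Z$. Then $h^{-n}J(h^nz)$ has eventual values $J_\pm(z)$ as $n\to\pm\infty$, and $J_\pm$ are equivariant sections. The set $\{J_+\neq J_-\}$ is $L$-invariant and is a finite union of $h$-orbits. If it is empty, then $J_+$ differs from $J$ at finitely many points.
\end{lemma}

\begin{proof}
The sequence changes from $n$ to $n+1$ only when $h^nz\in E(h)$, so the limits exist. They are equivariant because $h^nz\notin E(g)$ for large $|n|$. If $J(z)\neq J_+(z)$, then the forward orbit of $z$ meets $E(h)$. If $J(z)\neq J_-(z)$, then the backward orbit does. Only finitely many $z$ have both properties.
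\end{proof}

The next lemma is a variant of the main result of \cite{BPP}.

\begin{lemma}\label{bounded}
Suppose that $L$ is infinite, locally finite and acts freely on $Z$, and that $\#E(g)\leq C$ for all $g$. Then $J$ differs from an equivariant section at finitely many points.
\end{lemma}

\begin{proof}
Let $B\subset L$ be a finite subgroup. Declare $z$ and $bz$ equivalent if $J(bz)=bJ(z)$. In each $B$-orbit choose a largest class, and let $J_B$ be the $B$-equivariant section equal to $J$ on these classes. If $m$ points of an orbit lie outside the chosen class, then each point of the orbit is inequivalent to at least $m$ points. Hence
\[
\#B\cdot\#\{J\neq J_B\}\leq\sum_{b\in B}\#E(b)\leq C\cdot\#B.
\]
Fix $B$ with $\#B>2C$. For a finite subgroup $B'\supset B$, the set $\{J_B\neq J_{B'}\}$ is $B$-invariant and has at most $2C$ points, so it is empty. Thus $J_B$ is $L$-equivariant.
\end{proof}

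Now let $L=G=\Gamma\rtimes\Lambda$ with $1\in\Gamma$, and let $p:Z\to\R$ be equivariant. A subset of $Z$ is \emph{locally finite} if it has finitely many points over each bounded set. A nonempty subset invariant under a dense group of translations is never locally finite.

\begin{proposition}\label{correct}
Suppose that $V(\Gamma,\Lambda,1)$ is not exceptional. If $J$ commutes with $\tau_1$ and all error sets are locally finite, then $J$ agrees with a $G$-equivariant section outside a locally finite set.
\end{proposition}

\begin{proof}
It suffices to find a section $J'$ which agrees with $J$ outside a locally finite set and is equivariant under a dense subgroup $\Gamma_0\subset\Gamma$. Indeed, for $g\in\Gamma$ the section $g^{-1}J'g$ has the same two properties, so it equals $J'$. Thus $J'$ is $\Gamma$-equivariant. As $\Gamma$ is normal in $G$, the same argument then applies to every $g\in G$.

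The group $\Gamma/\Z$ acts freely on $Z/\Z$, and $J$ induces a section of $\Omega/\Z\to Z/\Z$ with finite error sets. Put $e(\gamma)=\#(E(\tau_\gamma)/\Z)$. This depends only on $\gamma$ modulo $\Z$.

Suppose that $\Gamma$ has rank at least $2$, and let $h\in\Gamma/\Z$ have infinite order. Since $\Gamma\not\cong\Z^2$, the subgroup $\langle h\rangle$ has infinite index. So the set $\{J_+\neq J_-\}$ of Lemma \ref{limits} is empty, and we take $J'=J_+$.

Suppose that $\Gamma\subset\Q$, so that $\Lambda\subset\Q$. Let $\lambda=a/b>1$ lie in $\Lambda$. Since $\delta_\lambda\tau_b=\tau_a\delta_\lambda$, the set $E(\delta_\lambda)$ is periodic. Let $e_\lambda$ be its number of points per unit length. From $\tau_{\lambda\gamma}\delta_\lambda=\delta_\lambda\tau_\gamma$ we get
\[
E(\tau_{\lambda\gamma})\subset\delta_\lambda\bigl(E(\delta_\lambda)\cup E(\tau_\gamma)\cup\tau_\gamma^{-1}E(\delta_\lambda)\bigr).
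\]
Hence $e(\lambda\gamma)\leq\lambda^{-1}(e(\gamma)+2e_\lambda)$. With $C=2e_\lambda/(\lambda-1)$, this reads
\begin{equation}\label{contract}
e(\lambda\gamma)-C\leq\lambda^{-1}(e(\gamma)-C).
\end{equation}
If some such $\lambda$ is not an integer, put $\Gamma_0=\Z[\lambda]$. Induction on the degree in $\lambda$ gives $e\leq C$ on $\Gamma_0$, and $\Gamma_0/\Z$ is infinite.

Otherwise $\Lambda=\langle n\rangle$ for an integer $n\geq2$. Let $\Gamma_0$ consist of the elements of $\Gamma$ with denominator prime to $n$. Each $\gamma\in\Gamma_0$ satisfies $n^k\gamma\equiv\gamma\pmod\Z$ for some $k\geq1$, so \eqref{contract} again gives $e(\gamma)\leq C$. Moreover $\Gamma=\Z[1/n]\,\Gamma_0$. Thus $\Gamma_0/\Z$ is infinite, for otherwise the group would be of Higman-Thompson type.

In both cases Lemma \ref{bounded} applies to $\Gamma_0/\Z$ and yields $J'$.
\end{proof}

\section{Spatial realization of homomorphisms}

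\begin{proposition}\label{commuting}
Let $H$ and $N$ be commuting subgroups of a Stein's group $V(X)$. Suppose that $H$ is simple and has an element of infinite order, and that $N$ is finitely generated, infinite and simple. Then their supports are disjoint.
\end{proposition}

\begin{proof}
The set $W=\supp N$ is compact, open and $H$-invariant. Let $h\in H$ have infinite order. It is enough to show that $h|W$ has finite order, since the simple group $H$ then acts trivially on $W$. We first observe:
\begin{quote}
$(*)$ No nonempty $N$-invariant subset of $W$ lies in finitely many $h$-orbits.
\end{quote}
Otherwise $N$ would permute finitely many $h$-orbits, hence preserve each of them. It would act on each through a cyclic group, hence trivially. But $N$ has no fixed point in $W$.

Let $P_m$ be the clopen set of points $x$ for which $m\geq1$ is the least integer with $(h^m)_x=1$. Suppose that $P_m$ is nonempty, with maximum $t_-$. The $h$-orbit of $t_-$ must contain $\ell_-$ or a point $s_-$ with $h_{s_-}\neq h_{s_+}$, since otherwise $t_+\in P_m$. There are finitely many such points, and the $P_m$ are disjoint and $h$-invariant. So only finitely many $P_m$ are nonempty. Thus $Y=W\setminus\bigcup_mP_m$ is compact and open, and it is invariant under $h$ and $N$. We must show that $Y$ is empty.

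The fixed points of $h^m$ in $Y$ form a finite $N$-invariant set. By $(*)$, all $h$-orbits in $Y$ are therefore infinite. Choose a gluing of $Y$ and apply Lemma \ref{limits} to $L=\langle h\rangle N$. By $(*)$ we obtain an equivariant section $J'$ which differs from the gluing at finitely many points. The points of $Y_+$ which do not have exactly one $j'$-preimage form a finite $h$-invariant set, so there are none. Hence $J'$ is a gluing, and $N$ acts by affine automorphisms on $M(J')$, a finite union of circles. It preserves each circle and acts on it through a solvable group. So $N$ acts trivially on $Y$, and $Y$ is empty.
\end{proof}

\begin{proposition}\label{spatial}
Let $\ell_1=1$, and let $\rho:D(X_1)\to V_2$ be a nontrivial homomorphism. Then the support $Y$ of its image is compact and open. The set $\tY=\bigcup_{n\in\Z}(Y+n\ell_2)$ carries an action of $G_1$ by piecewise $G_2$ homeomorphisms, in which $\tau_1$ is the translation by $\ell_2$. There is a proper continuous equivariant map $\pi:\tY\to\R_{\Gamma_1}$ with $\pi^{-1}(X_1)=Y$ and
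\begin{equation}\label{realize}
\rho(f)y=f_{\pi(y)}\,y\qquad(f\in D(X_1),\ y\in Y).
\end{equation}
\end{proposition}

\begin{proof}
By simplicity, $\rho$ is injective. For clopen $U\subset X_1$ put $Y(U)=\supp\rho(D(U))$, with $Y(\emptyset)=\emptyset$. These open sets increase with $U$, and $\rho(f)Y(U)=Y(fU)$.

If $U$ and $U'$ are disjoint, then so are $Y(U)$ and $Y(U')$. Indeed, by Lemmas \ref{full} and \ref{HT}, $D(U')$ is generated by copies of $V_{2,1}$, which is finitely generated and simple \cite{Hi}. Proposition \ref{commuting} applies to $\rho(D(U))$ and the image of each copy.

Next let $X_1=U_1\sqcup\dots\sqcup U_m$ be a clopen partition, and put $N=\prod_iD(U_i)$. We claim that $Y=\bigcup_iY(U_i)$. Every finite subset of $X_1$ has a clopen neighborhood $T$ such that $fT\cap T=\emptyset$ for some $f\in N$. By subdividing $3$-cycles, we see that the groups $D(T)$ for such $T$ generate $D(X_1)$. So each $y\in Y$ lies in some such $Y(T)$. Then $\rho(f)y\in Y(fT)$ is different from $y$. Thus $\rho(N)$ moves $y$, which proves the claim.

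It follows that $\{U\mid y\in Y(U)\}$ is an ultrafilter for each $y\in Y$. Hence there is a continuous equivariant map $\pi:Y\to X_1$ with $\pi^{-1}(U)=Y(U)$. If $f$ is a $3$-cycle with support $T$, then $\rho(f)$ moves every point of $\pi^{-1}(T)$, so $\pi^{-1}(T)=\supp\rho(f)$. Finitely many such $T$ cover $X_1$, so $Y$ is compact.

Suppose that $f\in D(T)$ with $T\neq X_1$, and that $f_x=1$. Then $\rho(f)$ fixes $\pi^{-1}(x)$ pointwise. To see this, choose $f'\in D(X_1\setminus\supp f)$ with $f'x\notin T$. Then $\rho(f)$ commutes with $\rho(f')$ and fixes $\pi^{-1}(f'x)$ pointwise.

Call $f$ small if $f\in D(T)$ for some $T$ of length less than $1/3$. For $y\in Y$ and $g\in G_1$ with $g\pi(y)\in X_1$, define $gy=\rho(f)y$, where $f$ is small and $f_{\pi(y)}=g$. Such an $f$ exists by Lemma \ref{full}. Apply the preceding paragraph to products of at most three small elements. It shows that $gy$ is well defined, and that $g(g'y)=(gg')y$ whenever the left side is defined. Formula \eqref{realize} holds for small $f$, and these generate $D(X_1)$.

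Finally, put $\pi(y+n\ell_2)=\pi(y)+n$ and $g(y+n\ell_2)=(\tau_{-m}g\tau_n)y+m\ell_2$. Here $m$ is the integer for which $\tau_{-m}g\tau_n\pi(y)\in X_1$. This is the required action.
\end{proof}

In Sections 5 and 6 we keep this notation and put $p=q\circ\pi:\tY\to\R$. We also fix a gluing of $Y$ and extend it periodically to a gluing $J$ of $\tY$. Then $J$ commutes with $\tau_1$, and all its error sets are locally finite. Moreover,
\begin{equation}\label{jumps}
\{y\in\tY_-\mid |p(j(y))-p(y)|\geq\varepsilon\}\ \text{ is locally finite for every }\varepsilon>0,\end{equation}
because $Y$ is a finite union of intervals on each of which $p$ varies by less than $\varepsilon$.

\section{Rigidity of homomorphisms}

\begin{theorem}\label{rigidity}
Suppose that $V_1$ is not exceptional, and let $\rho:D(X_1)\to V_2$ be a nontrivial homomorphism. Then there are a nonempty finite $G_1$-set $F$ and a piecewise affine bijection, with finitely many pieces, from $[0,\ell_1)\times F$ onto the support of the image of $\rho$, which conjugates $\rho_F$ to $\rho$. Here finite sets are ignored and negative slopes are allowed. In addition, \eqref{crit} holds.
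\end{theorem}

\begin{proof}
We may assume $\ell_1=1$. By Proposition \ref{correct}, $J$ agrees with a $G_1$-equivariant section $J'$ outside a locally finite set. The points of $\tY_+$ without exactly one $j'$-preimage form a locally finite $\Gamma_1$-invariant set. So there are none, and $J'$ is a gluing. In the same way \eqref{jumps} gives $p\circ j'=p$. Hence $G_1$ acts by affine automorphisms on $M=M(J')$, and $p$ descends to a proper continuous equivariant map $M\to\R$.

Let $C$ be a component of $M$. The compact set $p^{-1}([-1,1])$ meets finitely many components, and infinitely many translations of bounded size move a given point of $C$ into it. So the stabilizer $\Gamma_C$ of $C$ in $\Gamma_1$ is dense, and $p(C)=\R$. Therefore $C$ is a line, and the set $F$ of components is finite.

Let $G_C\subset G_1$ be the stabilizer of $C$, and let $d:C\to\R$ be a developing map. There is a homomorphism $\theta:G_C\to G_2$ with $d\circ g=\theta(g)\circ d$. It is injective, since $p(C)=\R$. As $G_C$ has finite index, it contains an element of slope $\lambda\neq1$. So its derived subgroup $\Gamma'$ is a group of translations containing $(\lambda-1)\Gamma_C$, and is dense. The group $\theta(\Gamma')$ also consists of translations, say $\theta(\tau_\gamma)=\tau_{\chi(\gamma)}$. It follows that $d(C)=\R$, and that $\varphi=p\circ d^{-1}$ satisfies
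\[
\varphi(x+\chi(\gamma))=\varphi(x)+\gamma\qquad(\gamma\in\Gamma').
\]
Since $\varphi$ is proper, the additive map $\chi$ is bounded near $0$. Hence $\chi(\gamma)=s\gamma$ for some $s\neq0$. By continuity of $\varphi$, we get $d=\psi\circ p$ on $C$ for an affine map $\psi$ of slope $s$.

Thus $\theta(g)=\psi g\psi^{-1}$. The slopes of $G_C$ therefore lie in $\Lambda_2$, and they form a finite index subgroup of $\Lambda_1$. Let $t\in\Gamma_1$. The point of $C$ over $t$ is a limit of points with $p<t$ and of points with $p>t$. By continuity of $\pi$ it has two preimages in $\tY$, so it is a joint. Hence $\psi(\Gamma_1)\subset\Gamma_2$, and $s\Gamma_1\subset\Gamma_2$. This proves \eqref{crit}.

The map $M\to\R\times F$ given by $p$ and the component is equivariant, and is an affine bijection on each component. It identifies $Y$ with $[0,1]\times F$ piecewise affinely. By \eqref{realize}, it carries $\rho$ to $\rho_F$.
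\end{proof}

\section{An obstruction in the quadratic case}

\begin{definition}\label{biPerron}
A nontrivial countable group $\Lambda\subset(0,\infty)$ is \emph{bi-Perron} if there is no absolute value $|\cdot|_v$ on the field $\Q(\Lambda)$ such that, for some real $c$ with $|c|>1$, we have $|\nu|_v=\nu^c$ for all $\nu\in\Lambda$.
\end{definition}

\begin{example}\label{examples}
Every positive power of a non-archimedean absolute value is an absolute value. Hence, for $\mu>1$, the group $\langle\mu\rangle$ is bi-Perron if and only if $\mu$ is an algebraic unit whose conjugates satisfy $\mu^{-1}\leq|z|\leq\mu$. Quadratic units have this property. A subgroup of $\Q\cap(0,\infty)$ is bi-Perron if and only if it is not cyclic.
\end{example}

Suppose that $V_1$ is quadratic and that $\rho:D(X_1)\to V_2$ is nontrivial. Our aim is to show that $\Lambda_2$ is bi-Perron. By Lemma \ref{cover}, we may assume that $\Gamma_1=\Z[\lambda]$, $\Lambda_1=\langle\lambda\rangle$ and $\ell_1=1$, where $\lambda>1$ is a quadratic unit of norm one. Put $K=\Q(\lambda)$ and write $x^*$ for the conjugate of $x\in K$, so that $\lambda^*=\lambda^{-1}$. The map $\gamma\mapsto(\gamma,\gamma^*)$ embeds $\Gamma_1$ as a lattice in $\R^2$.

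\begin{lemma}\label{family}
There are gluings $J_x$ of $\tY$, for $x\in K$, and a finite union $\Sigma\subset\tY_-$ of $\Gamma_1$-orbits with $p(\Sigma)\subset K$, having the following properties.
\begin{enumerate}
\item We have $p\circ j_x=p$, and $gJ_x(y)=J_{gx}(gy)$ for $g\in G_1$.
\item $J_x(y)=J_{x'}(y)$, unless $y\in\Sigma$ and $p(y)^*$ lies between $x^*$ and $x'^*$.
\item $M(J_x)$ has finitely many components. Each is a line with exactly one point over $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{limits} to $\Gamma_1/\Z$ and its generator $h=\tau_{1/\lambda}$. We get $\Gamma_1$-equivariant sections with
\[
J_\pm(y)=\tau_\gamma^{-1}J(\tau_\gamma y)\quad\text{for bounded $\gamma\in\Gamma_1$ with $\pm\gamma^*$ large.}
\]
This description and the local finiteness of $E(\delta_\lambda)$ show that $J_\pm$ are $G_1$-equivariant. The maps $j_\pm$ are bijective, since the same construction applied to $j^{-1}$ gives their inverses. By \eqref{jumps} they preserve $p$. The set $\Sigma=\{J_+\neq J_-\}$ is a finite union of $\Gamma_1$-orbits, and $\delta_\lambda$ permutes them. So $p(\Sigma)\subset K$.

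Define $J_x(y)=J_+(y)$ if $p(y)\in K$ and $p(y)^*\geq x^*$, and $J_x(y)=J_-(y)$ otherwise. On each fiber of $p$ the map $j_x$ is $j_+$ or $j_-$, so it is bijective. Outside finitely many orbits we have $J=J_+=J_-$. On each remaining orbit, $J_x$ and $J$ agree outside a locally finite set, by the description of $J_\pm$. So $J_x$ is a gluing, and (1) and (2) hold.

For (3), choose $g\in G_1$ of slope greater than $1$ which fixes $x$. It acts affinely on $M(J_x)$. Let $C$ be a component. For large $n$, $g^{-n}C$ is one of the finitely many components meeting $p^{-1}([x-1,x+1])$. So we may assume, after taking a power, that $gC=C$. The closed invariant set $p(C)$ then contains $x$. In particular there are finitely many components.

If $C$ were a circle, then $p(C)=\{x\}$. Its preimage $U\subset\tY$ would be compact, open and closed under $j_+$, and so would be $h^nU$. For large $n$, the section $J_+$ is standard on the whole fiber over $x+n/\lambda$. This is absurd at the maximum of $h^nU$. So $C$ is a line. On it, $g$ is a nontrivial affine map preserving the nonempty compact set $C\cap p^{-1}(x)$. This set is therefore one point.
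\end{proof}

Put $M=M(J_0)$. On each component take the developing map, shifted by a constant so that it vanishes at the point over $0$, and call it $d$. For the rest of this section, lengths $|U|$ and slopes $g'$ refer to $d$. The slopes still lie in $\Lambda_2$. A power of $\delta_\lambda$ preserves all components and is linear on each.

The set $\Delta=\{\gamma\in\Gamma_1\mid|\gamma^*|\leq1\}$ is discrete and relatively dense, and its gaps take finitely many values. Put
\[
\mathcal B_n=\{\delta_\lambda^{-n}\tau_\gamma\mid\gamma\in\Delta\}.
\]
By Lemma \ref{family}, all elements of $\bigcup_n\mathcal B_n$ preserve $J_0$ outside the locally finite set $\{y\in\Sigma\mid|p(y)^*|\leq1\}$. So every compact open subset of $\tY$ is a finite disjoint union of \emph{admissible} intervals. By this we mean intervals mapping to arcs of $M$ on which all these elements are affine.

\begin{lemma}\label{estimate}
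Let $I$ be admissible and let $a>1$. Let $\mathcal A_n\subset\mathcal B_n$ be such that the sets $gI$, $g\in\mathcal A_n$, are disjoint and lie over a bounded set independent of $n$. Then $\sum_{g\in\mathcal A_n}(g'|_I)^a\to0$.
\end{lemma}

\begin{proof}
We first show that $p$ is constant on no interval. Suppose that $p=x$ on an interval $I_0$. By Lemma \ref{family} (3), $x\notin K$. Choose an integer $r$ larger than all gaps of $\Delta$, and choose $g_n\in\mathcal B_n$ with $g_n^{-1}x\in(0,r)$. The set $Q=\pi^{-1}([0_+,r_-])$ is a finite union of admissible intervals, and the sets $g_nQ$ lie in a fixed compact set. So $g_n'$ is bounded on $Q$, uniformly in $n$. Hence the subsets $g_n^{-1}I_0$ of $Q$ have lengths bounded below. They are disjoint because $x\notin K$. This is a contradiction.

For $g\in\mathcal A_n$, the oscillation of $p$ on the arc $gI$ is $O(\lambda^{-n})$. By compactness and the previous paragraph, $\max_{g\in\mathcal A_n}|gI|\to0$. Since $\sum_{g\in\mathcal A_n}|gI|$ is bounded, the lemma follows.
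\end{proof}

\begin{proposition}\label{necessary}
If $V_1$ is quadratic and there is a nontrivial homomorphism $D(X_1)\to V_2$, then $\Lambda_2$ is bi-Perron.
\end{proposition}

\begin{proof}
Suppose that $|\nu|_v=\nu^c$ on $\Lambda_2$ with $|c|>1$. Extend $|\cdot|_v$ to the countable field generated by $\Lambda_2$ and $\Gamma_2$. This field contains all the numbers which appear below.

Suppose $c>1$. The points $0$ and $\lambda^n$ belong to $\Delta$. Cut $[0,\lambda^n]$ at the points of $\Delta$ and apply $\delta_\lambda^{-n}$. This writes $Y$ as a disjoint union of sets $gI$, with $g\in\mathcal B_n$ and with $I$ in a fixed finite list of admissible intervals. So the length of $Y$ is $\sum(g'|_I)\,|I|$. Its $v$-absolute value is at most a constant times $\sum(g'|_I)^c$, which tends to $0$ by Lemma \ref{estimate}. Thus $Y$ has length $0$, a contradiction.

Suppose $c<-1$. Choose $o\in\tY$ with $p(o)=0$, and put $z=\tau_1o$. Then $d(o)=0$ and $d(z)\neq0$. Consider those $n\geq1$ for which $\delta_\lambda^n$ preserves all components, and hence fixes $o$. Let $\gamma_i$ be the fractional part of $i/\lambda$, and put $z_i=\tau_{\gamma_i}o$. For $m=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$ we have $\gamma_m=\lambda^{-n}$. Therefore $z_m=\delta_\lambda^{-n}z$.

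The point $z_i$ is obtained from $z_{i-1}$ by one of two translations, and these have finitely many affine pieces over $[0,1]$. So $d(z_i)=a_i\,d(z_{i-1})+b_i$, where $a_i$ is the slope at $z_{i-1}$ and $b_i$ lies in a fixed finite set. Put $g_i=\tau_{\gamma_i-\gamma_m}\delta_\lambda^{-n}$. Since $\delta_\lambda^{-n}$ is linear, we get
\[
d(z)=\frac{d(z_m)}{(\delta_\lambda^{-n})'(z)}
=\sum_{i=1}^m\frac{b_i\,a_{i+1}\cdots a_m}{(\delta_\lambda^{-n})'(z)}
=\sum_{i=1}^m\frac{b_i}{g_i'(z)}.
\]
Thus $|d(z)|_v$ is at most a constant times $\sum_ig_i'(z)^{|c|}$. Now $\gamma_i^*=\gamma_i+i(\lambda-\lambda^{-1})$ lies in $[0,\lambda^n+1]$, and $\gamma_m^*=\lambda^n$. So the $g_i$ are distinct elements of $\mathcal B_n$. Choose an admissible interval $I\ni z$ on which $p$ varies by less than the smallest gap of $\Delta$. The sets $g_iI$ are disjoint and lie over a fixed bounded set. Lemma \ref{estimate} gives $d(z)=0$, a contradiction.
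\end{proof}

\section{Embeddings of quadratic groups}

For a slope group $\Lambda$, let $B$ be the subring of the group ring $\Z\Lambda$ spanned by $1$ and the elements $c_\nu=[\nu]+[\nu^{-1}]$. Let $B_+$ be the set of its elements with nonnegative coefficients. Define ring homomorphisms $\epsilon$ and $\omega$ on $\Z\Lambda$ by $\epsilon([\nu])=1$ and $\omega([\nu])=\nu$. The following lemma is in the spirit of Lind's realization of Perron numbers \cite{Lind}.

\begin{lemma}\label{matrix}
Let $\Lambda$ be a bi-Perron group of algebraic numbers, and let $\Lambda_1$ be generated by a quadratic unit, with $\Lambda\cap\Lambda_1=\{1\}$. Then there are $\kappa\in\Lambda$ and $\lambda\in\Lambda_1$, both greater than $1$, a positive $\xi\in\Q(\Lambda)$, and a symmetric $2\times2$ matrix $A$ over $B_+$, such that $k=\lambda+\lambda^{-1}$ is an integer and
\[
\epsilon(A)\binom11=k\binom11,\qquad
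\omega(A)\binom1\xi=(\kappa+\kappa^{-1})\binom1\xi.
\]
\end{lemma}

\begin{proof}
\emph{Reductions.} We may assume that $\Lambda$ is finitely generated. If $\Lambda$ has rank one, each nontrivial cyclic subgroup is bi-Perron, because absolute values extend. Otherwise $\Lambda$ is an increasing union of finitely generated subgroups which are dense in $(0,\infty)$. For these, a forbidden absolute value is archimedean, so it comes from one of finitely many complex embeddings. If each subgroup had one, K\"onig's lemma would give one for $\Lambda$.

Suppose that a complex embedding $\sigma$ satisfies $|\sigma\nu|=\nu^{\pm1}$. Then $\sigma\nu\cdot\overline{\sigma\nu}=\nu^{\pm2}$. Consider the vectors of logarithms of $\sigma\nu$, $\overline{\sigma\nu}$ and $\nu^{\pm1}$ at all places of a Galois closure. They have the same Euclidean norm, and the third is the midpoint of the other two. So they are equal, and $\sigma\nu/\nu^{\pm1}$ is a root of unity (compare \cite{Sm}). Replacing $\Lambda$ by a finite index subgroup, we may assume that $|\sigma\nu|=\nu^{\pm1}$ on $\Lambda$ implies $\sigma\nu=\nu^{\pm1}$ on $\Lambda$.

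\emph{Places.} Let $\K$ be the number field generated by $\omega(B)$, and let $v_0$ be its given real place. Extend every place of $\K$ to $\Q(\Lambda)$, using the given embedding for $v_0$. Let $S$ consist of the archimedean places and the finite places at which some element of $\Lambda$ is not a unit. Let $T\subset S$ be the set of $v$ for which $\log|\cdot|_v$ is not a multiple of $\log$ on $\Lambda$. By the hypothesis and the reductions, each $v\in S\setminus T$ other than $v_0$ is archimedean and has $|\nu|_v=\nu^c$ with $|c|<1$.

Let $\OO$ and $\OO_+$ be the images of $B$ and $B_+$ under $(\epsilon,\omega)$. We write $|u|_v$ for $|\omega(u)|_v$. The ring $\OO$ spans $\Q\times\K$. Also $\omega(B)$ and the integers of $\K$ together generate the ring $\OO_S$ of $S$-integers. So $\OO$ has finite index in $\Z\times\OO_S$. By strong approximation, $\omega(\OO)$ is dense in $\prod_{v\in T}\K_v$.

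\emph{Digits.} Fix $\kappa_0>1$ in $\Lambda$, and $H\geq2$ with $|\kappa_0^{\pm1}|_v\leq H$ for all $v\in S$. In $\Lambda\otimes\R$ choose a ray in the kernel of $\log$ on which no $\log|\cdot|_v$, $v\in T$, vanishes identically. Take lattice points $x\in\Lambda$ near this ray and far out; if $T$ is empty, take $x=1$. Then $|c_x|_v$ is arbitrarily large for $v\in T$. On the other hand $\epsilon(c_x)$ and $|c_x|_v$, $v\in S\setminus T$, are bounded by a constant $C\geq2$ independent of $x$. Fix an integer $m$ with $C<\kappa_0^m$, and then fix $x$ with $|c_x|_v>H^m$ for all $v\in T$.

By density and compactness, there is a finite set $\mathcal D\subset\OO$ such that each point of $\prod_{v\in T}\{|\cdot|_v\leq|c_x|_v\}$ is within distance $1$ of an element of $\mathcal D$ at all places of $T$. By descending induction, every $u\in\OO$ with $|u|_v\leq|c_x|_v^n$ for all $v\in T$ has an expansion
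\begin{equation}\label{digits}
u=u^0+\sum_{l<n}d_l\,c_x^l,\qquad d_l\in\mathcal D,\qquad |u^0|_v\leq1\ \ (v\in T).
\end{equation}
Here $u^0$ lies in the subgroup $\OO^0\subset\OO$ of elements with $\omega(u^0)$ an algebraic integer. This is a lattice in $\R\times(\K\otimes\R)$.

Choose a nonzero $P\in\OO_+$ such that $P+d\in\OO_+$ for each $d\in\mathcal D$, and $P\pm e\in\OO_+$ for each member $e$ of a basis of $\OO^0$. Then there is $\eta>0$ with the following property. If $M$ is a positive integer and $u^0\in\OO^0$ has size at most $\eta M$ under $\epsilon$ and at all archimedean places, then $MP+u^0\in\OO_+$.

\emph{The matrix.} By weak approximation choose $\xi\in\K$ very close to $1$ at $v_0$, and very close to $-1$ at the other places of $S$. Put $\xi_1=\xi$ and $\xi_2=\xi^{-1}$. Choose an integer $N\geq1$ with $(N,0)\in\OO$ and $N(2,1+\xi_i)\in\OO$ for $i=1,2$. Choose $\lambda_0>1$ in $\Lambda_1$ of norm one with $\lambda_0\equiv1\pmod N$. As $\log\lambda_0/\log\kappa_0$ is irrational, we can let $\lambda=\lambda_0^{r'}$ and $\kappa=\kappa_0^r$ tend to infinity in such a way that $\lambda/\kappa\to\epsilon(P)/\omega(P)$. Note that $k=\lambda+\lambda^{-1}\equiv2\pmod N$.

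Put $n=\lceil r/m\rceil$ and $M=\lfloor\kappa/(2\omega(P))\rfloor$, and define
\[
b=b_0+MP+\sum_{l<n}Pc_x^l,\qquad u_i=c_\kappa+(k-2,0)-(2,1+\xi_i)\,b.
\]
Here $b_0$ is taken from a fixed finite subset of $\OO_+$ so that $b\in N\OO$. Then $u_i\in\OO$. By our choices, $nC^n=o(M)$, and $H^r=o(|c_x|_v^n)$ for $v\in T$. So for $v\in T$ and large $r$,
\[
|u_i|_v\leq\bigl(|1+\xi_i|_v|P|_v+o(1)\bigr)|c_x|_v^n\leq|c_x|_v^n.
\]
Expand $u_i$ as in \eqref{digits}. Up to errors $o(M)$, the size of $u_i^0$ is
\begin{itemize}
\item $|1-\xi_i|\,\omega(P)M$ at $v_0$,
\item at most $|1+\xi_i|_v|P|_vM$ at the other places of $S\setminus T$,
\item $0$ under $\epsilon$ and at the places of $T$.
\end{itemize}
All these are less than $\eta M$ if $\xi$ was chosen close enough and $r$ is large. Hence
\[
a_i:=b+u_i=b_0+(MP+u_i^0)+\sum_{l<n}(P+d_{i,l})\,c_x^l\in\OO_+.
\]
We have $\epsilon(a_i)+\epsilon(b)=k$ and $\omega(a_i)+\xi_i\,\omega(b)=\kappa+\kappa^{-1}$. So a symmetric lift of $\left(\begin{smallmatrix}a_1&b\\b&a_2\end{smallmatrix}\right)$ to $B_+$ is the required matrix.
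\end{proof}

\begin{lemma}\label{thurston}
Let $\kappa,\lambda,k,\xi,A$ be as in Lemma \ref{matrix}, and suppose that $\Lambda\subset\Lambda_2$. Then $V(\Z[\lambda],\langle\lambda\rangle,2-\lambda^{-1})$ embeds into $V_2$.
\end{lemma}

\begin{proof}
\emph{A periodic graph.} Take the vertex set $\{1,2\}\times\Lambda$. For each monomial $[\mu]$ of $A_{ij}$, counted with multiplicity, draw an arrow from $(i,\nu)$ to $(j,\nu\mu)$. Each vertex emits $k\geq3$ arrows. By the symmetry of $A$ and of its entries, there is a $\Lambda$-equivariant involution $e\mapsto\bar e$ reversing the arrows. Choose a $\Lambda$-equivariant permutation $\varrho$ which permutes the arrows leaving each vertex cyclically. Choose a positive multiple $(w_1,w_2)$ of $(1,\xi)$ with entries in $\Gamma_2$, and give the vertex $(i,\nu)$ the weight $\nu w_i$.

Let $S$ be the set of triples $s=(e,\varepsilon,\varepsilon')$, with $e$ an arrow and $\varepsilon,\varepsilon'=\pm1$. Define
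\[
\alpha s=(\varrho^\varepsilon e,\varepsilon,\varepsilon'),\qquad
\iota s=(\bar e,\varepsilon',-\varepsilon),\qquad
\beta=\iota^{-1}\alpha\iota.
\]
These permutations commute with $\Lambda$, which acts freely on $S$ with finitely many orbits. They satisfy
\begin{equation}\label{relations}
\alpha^k=1,\qquad\iota\beta=\alpha\iota,\qquad\iota\alpha=\beta^{-1}\iota.
\end{equation}
Let $u(s)$ and $u'(s)$ be the weights of the origin and of the terminus of $e$. Then $u\alpha=u$, $u'\beta=u'$, $u'=u\iota^{\pm1}$, and
\begin{equation}\label{eigen}
\sum_{i=0}^{k-1}u'(\alpha^is)=(\kappa+\kappa^{-1})\,u(s).
\end{equation}
If $r\geq1$ is the maximum of $u'/u$, then $1/r$ is its minimum. So \eqref{eigen} gives $\kappa+\kappa^{-1}\geq r+(k-1)/r>r+1/r$. Thus $u'<\kappa u$ everywhere.

\emph{A rotation and its lift.} Put $t=\lambda^{-1}$, $I_a=[0,1)$, $I_b=[1,2-t)$ and $I=I_a\cup I_b$. Let $R$ be the rotation of $I$ given by $x+1-t$ on $I_a$ and by $x-1$ on $I_b$. Let $\delta(x)=tx$. Points $x\in[t,1)$ have itinerary $ab$ and satisfy $R^2x=x-t$. Also $1-t=(k-2)t+t(1-t)$. It follows that the first return map of $R$ to $\delta I$ is $\delta R\delta^{-1}$, with itinerary $ab$ on $\delta I_b$ and $a(ab)^{k-2}$ on $\delta I_a$. Lift both maps to $I\times S$ by
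\[
\tilde R(x,s)=\begin{cases}(Rx,\beta^{-1}\alpha s)&x\in I_a,\\(Rx,\beta s)&x\in I_b,\end{cases}
\qquad\tilde\delta(x,s)=(tx,\alpha^{-1}\iota s).
\]
The two itineraries act on $S$ by $\alpha$ and by $\alpha^{k-2}\beta^{-1}\alpha$. By \eqref{relations}, the first return map of $\tilde R$ to $\delta I\times S$ is therefore $\tilde\delta\tilde R\tilde\delta^{-1}$.

Consider germs of $\Z[\lambda]\rtimes\langle\lambda\rangle$ between points of $I$. A germ of slope at most $1$ is uniquely of the form $R^i\delta^n$, and we lift it to $\tilde R^i\tilde\delta^n$. By the return relation, this lifting is multiplicative. We lift the other germs by taking inverses. Any identity $g_1g_2=g_3$ can be rearranged into one among germs of slope at most $1$, so the lifting remains multiplicative. This gives an action of $V(\Z[\lambda],\langle\lambda\rangle,2-t)$ on $I\times S$. It commutes with $\Lambda$ and covers the standard action.

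\emph{A measure.} Assign the positive masses
\[
m(I_a\times\{s\})=u(s),\qquad m(I_b\times\{s\})=u(\beta s)-\kappa^{-1}u'(s).
\]
The return towers over the sets $\tilde\delta(I_e\times\{s\})$, $e\in\{a,b\}$, partition $I\times S$. Give each floor of such a tower the mass $\kappa^{-1}m(I_e\times\{s\})$. We check that this is consistent. Let $s_0=\alpha^{-1}\iota s$ be the sheet of the base, and put $s_1=\beta^{-1}\alpha s_0$.
\begin{itemize}
\item For $e=b$, the floors lie in $I_a\times\{s_0\}$ and $I_b\times\{s_1\}$. Each has mass $\kappa^{-1}(u'(\alpha^2s_0)-\kappa^{-1}u(s_0))$.
\item For $e=a$, they lie in $I_a\times\{s_0\}$, and in $I_a\times\{\alpha^is_1\}$ and $I_b\times\{\beta^{-1}\alpha^{i+1}s_1\}$ for $0\leq i\leq k-3$. Each has mass $\kappa^{-1}u'(\alpha s_0)=\kappa^{-1}u'(s_1)$.
\end{itemize}
By \eqref{eigen}, the total masses of the floors in $I_a\times\{s\}$ and in $I_b\times\{s\}$, multiplied by $\kappa$, are
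\begin{align*}
u'(\alpha^2s)-\kappa^{-1}u(s)+u'(\alpha s)+\sum_{i=0}^{k-3}u'(\alpha^{-i}s)&=\kappa u(s),\\
u'(\alpha\beta s)-\kappa^{-1}u(\beta s)+\sum_{i=1}^{k-2}u'(\alpha^{-i}\beta s)&=\kappa u(\beta s)-u'(s),
\end{align*}
as required.

Iterate this subdivision. Each cell splits into at least two cells, in proportions taken from a finite set. So we obtain a non-atomic measure $m$ of full support, with $m(\nu E)=\nu\,m(E)$ for $\nu\in\Lambda$ and $m(\tilde\delta E)=\kappa^{-1}m(E)$. The cells of generation $n$ are the floors of the towers over $\delta^nI\times S$. Thus $\tilde R$ preserves $m$ outside the top floors of these towers. The top floors shrink to the null set $\{R^{-1}0\}\times S$, so $m$ is $\tilde R$-invariant.

\emph{The embedding.} Choose representatives for $S/\Lambda$. Parametrize the corresponding sheets by $m$ and place them side by side. Then $\tilde R$ and $\tilde\delta$ induce piecewise affine maps with slopes in $\Lambda$. Their breakpoints and translation parts lie in $\Gamma_2$, since all the masses above do. The points over $\Z[\lambda]\cap I$ lie in the $\tilde R$-orbits of the left endpoints of the sheets, so they correspond to points of $\Gamma_2$. Hence the faithful action on $I\times S/\Lambda$ takes values in $V(\Gamma_2,\Lambda_2,\ell')$ for some $\ell'$, and this group embeds into $V_2$.
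\end{proof}

\begin{proposition}\label{sufficient}
If $V_1$ is quadratic and $\Lambda_2$ contains a bi-Perron group of algebraic numbers, then $V_1$ embeds into $V_2$.
\end{proposition}

\begin{proof}
For every $\lambda\neq1$ in $\Lambda_1$, a positive multiple of $\Gamma_1$ is contained in $\Z[\lambda]$. So if $\Lambda_1\cap\Lambda_2$ is nontrivial, Lemma \ref{cover} applies directly. Otherwise, combine Lemmas \ref{cover}, \ref{matrix} and \ref{thurston}.
\end{proof}

\section{Classification of Stein's groups}

We can now collect the results on embeddings.

\begin{theorem}\label{embedding}
Let $V_i=V(\Gamma_i,\Lambda_i,\ell_i)$, $i=1,2$, be Stein's groups.
\begin{enumerate}
\item If $V_1$ is of Higman-Thompson type, then it embeds into $V_2$.
\item If $V_1$ is not exceptional, then it embeds into $V_2$ if and only if $[\Lambda_1:\Lambda_1\cap\Lambda_2]<\infty$ and $s\Gamma_1\subset\Gamma_2$ for some $s>0$.
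\item If $V_1$ is quadratic and embeds into $V_2$, then $\Lambda_2$ is bi-Perron. The converse holds if $\Lambda_2$ is cyclic or consists of algebraic numbers.
\end{enumerate}
The same statements hold with $V_1$ and $V_2$ replaced by their derived subgroups.
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{HT}. Part (2) follows from Lemma \ref{cover} and Theorem \ref{rigidity}. Part (3) follows from Propositions \ref{necessary} and \ref{sufficient}, since a cyclic bi-Perron group consists of algebraic numbers. The necessary conditions were derived from an embedding of the derived subgroup alone.
\end{proof}

For $\lambda>1$ put $V_\lambda=V(\Z[\lambda,\lambda^{-1}],\langle\lambda\rangle,1)$. The next corollary solves the analogue for groups of \cite[Problem 6.7]{Ma24}.

\begin{corollary}
For $\lambda,\mu>1$, the group $V_\lambda$ embeds into $V_\mu$ if and only if at least one of the following holds.
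\begin{enumerate}
\item $\lambda$ is an integer.
\item $\lambda\in\Q(\mu)$ and $\log\lambda/\log\mu\in\Q$.
\item $\lambda$ is a quadratic unit, and $\mu$ is an algebraic unit whose conjugates lie in the annulus $\mu^{-1}\leq|z|\leq\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $V_\lambda$ is exceptional exactly when $\lambda$ is an integer or a quadratic unit. So it suffices to show that \eqref{crit} is equivalent to (2). Clearly \eqref{crit} implies (2). Conversely, let $\lambda^a=\mu^b$ and $\lambda\in\Q(\mu)$. Then $\Z[\lambda^{\pm1}]$ is a finitely generated module over $\Z[\lambda^{\pm a}]\subset\Z[\mu^{\pm1}]$, and its generators have a common denominator.
\end{proof}

\begin{theorem}\label{mutual}
Two Stein's groups $V_1$ and $V_2$ embed into each other if and only if one of the following holds.
\begin{enumerate}
\item Both are of Higman-Thompson type.
\item Both are quadratic.
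\item Neither is exceptional, $\Lambda_1\cap\Lambda_2$ has finite index in both $\Lambda_1$ and $\Lambda_2$, and $s\Gamma_1\subset\Gamma_2$ and $s'\Gamma_2\subset\Gamma_1$ for some $s,s'>0$.
\end{enumerate}
The same is true for the derived subgroups.
\end{theorem}

\begin{proof}
By Theorem \ref{embedding} and Example \ref{examples}, quadratic groups embed into one another, but not into a group of Higman-Thompson type. A non-exceptional group does not embed into a quadratic one, because $s\Gamma_1\subset\Gamma_2\cong\Z^2$ forces $\Gamma_1\cong\Z^2$. Hence it does not embed into a group of Higman-Thompson type either. The rest is Theorem \ref{embedding} (1) and (2).
\end{proof}

Finally we recover the isomorphism criterion of \cite[Theorem 5.10]{Ma24} without its two assumptions. We use that theorem itself only for quadratic groups. The groups omitted below are classified in \cite{Hi,Pa}: $V_{n,r}\cong V_{m,s}$ if and only if $n=m$ and $\gcd(n-1,r)=\gcd(n-1,s)$.

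\begin{theorem}\label{isomorphism}
Suppose that $V_1$ is not of Higman-Thompson type. The following are equivalent.
\begin{enumerate}
\item $V_1\cong V_2$.
\item The derived subgroups of $V_1$ and $V_2$ are isomorphic.
\item $\Lambda_1=\Lambda_2$, and there is $s>0$ such that $\Gamma_1=s\Gamma_2$ and $\ell_1-s\ell_2\in\sum_{\lambda\in\Lambda_1}(\lambda-1)\Gamma_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (3), there is a piecewise $G_1$ homeomorphism between $[0,\ell_1]$ and $[0,s\ell_2]$ by \cite[Theorem A4.1]{BS}. This gives (1), and (1) implies (2).

Assume (2). If $V_1$ is quadratic, then so is $V_2$ by Theorem \ref{mutual}. Both slope groups are then cyclic and both $\Gamma_i$ have rank $2$, so (3) follows from \cite[Theorem 5.10]{Ma24}.

Otherwise, apply the proof of Theorem \ref{rigidity} to an isomorphism $\rho:D(X_1)\to D(X_2)$. Then $Y=X_2$, and $D(X_2)$ permutes the fibers of $\pi$. If one fiber contained two points, a $3$-cycle could fix one of them and move the other out of the fiber. So $\pi$ is injective and $M$ is connected. Thus $\psi G_1\psi^{-1}\subset G_2$. The developing map gives a piecewise $G_2$ homeomorphism from $X_2$ onto the interval $U$ with endpoints $\psi(0)$ and $\psi(\ell_1)$. By \eqref{realize}, all germs of $D(U)$ lie in $\psi G_1\psi^{-1}$. These germs generate $G_2$ by Lemma \ref{full}. Hence $\psi G_1\psi^{-1}=G_2$, that is, $\Lambda_1=\Lambda_2$ and $|\psi'|\,\Gamma_1=\Gamma_2$. A piecewise $G_2$ homeomorphism preserves length modulo $\sum_\lambda(\lambda-1)\Gamma_2$. This gives (3) with $s=|\psi'|^{-1}$.
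\end{proof}

\begin{example}
The groups $V(\Z[1/6],\langle2,3\rangle,1)$ and $V(\Z[1/6],\langle2,9\rangle,1)$, compared in \cite[Example 7.4]{Ma24}, embed into each other but are not isomorphic. The golden ratio group $V_{(1+\sqrt5)/2}$ embeds into both. It does not embed into their subgroup $V_{9/2}$.
\end{example}

By Theorem \ref{mutual}, all quadratic groups embed into the same Stein's groups. The following is therefore the only case of the embedding problem left open by Theorem \ref{embedding} and Proposition \ref{sufficient}.

\begin{problem}\label{open}
Suppose that $\Lambda$ is bi-Perron but contains no bi-Perron group of algebraic numbers. When does $V(\Gamma,\Lambda,\ell)$ contain the golden ratio group?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHM} J. Belk, J. Hyde and J. T. Moore, A piecewise linear homeomorphism of the circle preserving rational points and periodic under renormalization, arXiv:2211.05825.

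\bibitem{BS} R. Bieri and R. Strebel, On groups of PL-homeomorphisms of the real line, Math. Surveys Monogr. 215, Amer. Math. Soc., 2016.

\bibitem{BPP} L. Brailovsky, D. V. Pasechnik and C. E. Praeger, Subsets close to invariant subsets for group actions, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{Co} Y. Cornulier, Commensurating actions for groups of piecewise continuous transformations, arXiv:1803.08572.

\bibitem{DFG} F. Dahmani, K. Fujiwara and V. Guirardel, Free groups of interval exchange transformations are rare, Groups Geom. Dyn. 7 (2013).

\bibitem{DS} P. Dehornoy and M. Shannon, Almost equivalence of suspension Anosov flows, arXiv:1910.08457.

\bibitem{Fr} D. Fried, Growth rate of surface homeomorphisms and flow equivalence, Ergodic Theory Dynam. Systems 5 (1985).

\bibitem{Hi} G. Higman, Finitely presented infinite simple groups, Notes on Pure Mathematics 8, Australian National University, 1974.

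\bibitem{Ho} W. P. Hooper, The invariant measures of some infinite interval exchange maps, Geom. Topol. 19 (2015).

\bibitem{HM} J. Hyde and J. T. Moore, Subgroups of $\mathrm{PL}_+I$ which do not embed into Thompson's group $F$, Groups Geom. Dyn. 17 (2023).

\bibitem{HSZ} J. Hyde, R. Skipper and M. C. B. Zaremsky, Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$, arXiv:2605.20564.

\bibitem{Lind} D. Lind, The entropies of topological Markov shifts and a related class of algebraic integers, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem{Li} I. Liousse, Rotation numbers in Thompson-Stein groups and applications, Geom. Dedicata 131 (2008).

\bibitem{MB} N. Matte Bon, Rigidity properties of full groups of pseudogroups over the Cantor set, arXiv:1801.10133.

\bibitem{Ma15} H. Matui, Topological full groups of one-sided shifts of finite type, J. Reine Angew. Math. 705 (2015).

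\bibitem{Ma24} H. Matui, Classifying Stein's groups, arXiv:2412.05492.

\bibitem{Pa} E. Pardo, The isomorphism problem for Higman-Thompson groups, J. Algebra 344 (2011).

\bibitem{Sm} C. J. Smyth, Conjugate algebraic numbers on conics, Acta Arith. 40 (1982).

\bibitem{St} M. Stein, Groups of piecewise linear homeomorphisms, Trans. Amer. Math. Soc. 332 (1992).

\bibitem{Ta} O. Tanner, Studying Stein's groups as topological full groups, arXiv:2312.07375.

\bibitem{Th} W. P. Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, Bull. Amer. Math. Soc. 19 (1988).

\end{thebibliography}

\end{document}
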